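\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Op}{\mathcal{O}_{\mathfrak{p}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Sturm bounds for Siegel modular forms of degree 2 and torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp Sturm bounds of Kikuta and Takemori for
Siegel modular forms of degree $2$. One argument treats all weights and all
prime ideals, including those above $2$ and $3$. It uses no structure theorem
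for Siegel modular forms or for Jacobi forms.
\end{abstract}

\section{Introduction}
By a theorem of Sturm \cite{St}, an elliptic modular form of level $1$ and
weight $k$ is zero modulo a prime ideal as soon as its Fourier coefficients of
index at most $k/12$ are. For a Siegel modular form of degree $2$, one asks
for a similar bound on the diagonal entries of the Fourier indices.

The first Sturm bounds in degree $2$ are due to Poor and Yuen \cite{PY}. Choi,
Choie and Kikuta \cite{CCK} obtained the diagonal bound $k/10$ for even $k$
and residue characteristic $p\ge5$. Kikuta and Takemori \cite{KT} extended it
to $p=2,3$, and found the sharp bound $(k-5)/10$ for odd $k$. Their proof is
an induction on the weight with several cases. It rests on Igusa's generators
over $\Z$, on the relations among them modulo $2$ and $3$, and on two
Borcherds products.

Another approach starts from the first nonzero Fourier--Jacobi coefficient, as
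Aoki \cite{Ao} did over $\C$. Gritsenko and Wang
\cite[Theorems 3.2 and 3.4]{GW} proved in this way an integrality criterion
which is essentially the bound for even weights. There the primes $2$ and $3$
are handled by Gritsenko's structure theorem for integral weak Jacobi forms of
weight $0$. Richter and Westerholt-Raum \cite{RR} avoided structure theorems by
evaluating Jacobi forms at torsion points and taking a norm. They allow a loss
of $m/4$ in the order of vanishing at every torsion point, where $m$ is the
index, and in degree $2$ this gives the weaker bound $k/9$. Over $\C$, the finer
loss $mx(1-x)$ at the point $x\tau+y$ was summed over torsion points by Li and
Wang \cite[Lemma 3.1]{LW}, who extend an argument of Aoki and use the order
function of Gritsenko, Skoruppa and Zagier \cite{GSZ}.

In this paper, we show that torsion points alone give the whole theorem of
Kikuta and Takemori. We take the method from \cite{RR} and the finer summation
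from \cite{LW}, and add two observations. First, linear interpolation gives
the loss $mx(1-x)$ modulo any prime, together with a gain of $\min(x,1-x)$ in
odd weight (Lemma \ref{lem:support}). Second, if the order of the torsion
points is a large prime, none of the values vanishes modulo the prime ideal
(Lemma \ref{lem:nonzero}). Sturm's theorem of level $1$, applied once to the
product of the values, then yields both $k/10$ and $(k-5)/10$.

\section{Statement of the results}
Let $\Gamma_1=\mathrm{SL}_2(\Z)$ and $\Gamma_2=\mathrm{Sp}_4(\Z)$, and put
$\e(x)=e^{2\pi ix}$. For a congruence subgroup $\Gamma$ of either group,
$M_k(\Gamma)$ is the space of holomorphic modular forms of weight $k$ on
$\Gamma$. We write the Fourier expansion of $f\in M_k(\Gamma_2)$ as
\[
 f\smat{\tau_1}{\tau_{12}}{\tau_{12}}{\tau_2}
 =\sum_{m,r,n}a_f(m,r,n)\,q_1^mq_{12}^rq_2^n,\qquad q_*=\e(\tau_*),
\]
where $m,r,n$ are integers with $m,n\ge0$ and $r^2\le4mn$. For a congruence
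subgroup of level $N$, the indices lie in $\frac1N\Z$ instead. If $R$ is a
subring of $\C$, then $M_k(\Gamma)_R$ consists of the forms with all
coefficients in $R$.

Let $K\subset\C$ be a number field, $\fp$ a prime of $K$ above a prime number
$p$, and $\Op\subset K$ its valuation ring. For an integer $k\ge0$, we put
\[
 \delta=\begin{cases}0&\text{if $k$ is even},\\ 1&\text{if $k$ is odd},\end{cases}
 \qquad b_k=\left\lfloor\frac{k-5\delta}{10}\right\rfloor .
\]
Our object is a new proof of the following.

\begin{Thm}[{\cite[Theorem 2.1]{KT}}]\label{thm:main}
Let $k\ge0$, $\nu\ge1$ and $f\in M_k(\Gamma_2)_{\Op}$. If
$a_f(m,r,n)\equiv0\bmod\fp^\nu$ whenever $m,n\le b_k$, then
$f\equiv0\bmod\fp^\nu$, that is, every coefficient of $f$ is divisible by
$\fp^\nu$.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item The proof quotes only the transformation laws of Fourier--Jacobi
coefficients and the usual basis of $M_{12d}(\Gamma_1)$.
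\item It shows that the congruence need only be assumed for
$m+\delta\le n\le(k+2m-3\delta)/12$. For even $k$, compare
\cite[Theorem 3.4]{GW}.
\end{enumerate}
\end{Rem}

For completeness, we also derive the two companion results of \cite{KT}. The
arguments for them are the known ones, and the further facts they quote play
no part in the proof of Theorem \ref{thm:main}.

\begin{Cor}\label{cor:level}
Let $\Gamma\subset\Gamma_2$ be a congruence subgroup of level $N$ and index
$i$, and let $f\in M_k(\Gamma)_{\Op}$. If $a_f(m,r,n)\equiv0\bmod\fp^\nu$
whenever $m,n\le b_{ki}$, then $f\equiv0\bmod\fp^\nu$.
\end{Cor}

\begin{Thm}\label{thm:sharp}
If $M_k(\Gamma_2)\ne0$, then some $f\in M_k(\Gamma_2)_\Z$ is nonzero modulo
every prime and has $a_f(m,r,n)=0$ whenever $m,n\le b_k-1$.
\end{Thm}

\section{Notation}
We identify an index $T=(m,r,n)$ with the positive semi-definite form
\[
 T(X,Y)=mX^2+rXY+nY^2 .
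\]
For $f\in M_k(\Gamma_2)$, the transformation law under
$\smat{U}{0}{0}{{}^tU^{-1}}$ reads
\begin{equation}\label{eq:GL2}
 a_f(T\circ U)=\det(U)^k\,a_f(T)\qquad(U\in\mathrm{GL}_2(\Z)).
\end{equation}

Let $\tau$ be a variable in the upper half plane and $q^t=\e(t\tau)$. Let $R$
be a subring of $\C$ and $\fP$ a prime ideal of $R$. For a series
$g=\sum_t c(t)q^t\in R[[q^{1/M}]]$, we put
\[
 v_\fP(g)=\min\{t\mid c(t)\notin\fP\},
\]
with $v_\fP(g)=\infty$ if $g\equiv0\bmod\fP$. Since $R/\fP$ is a domain,
$v_\fP(gh)=v_\fP(g)+v_\fP(h)$.

For an odd prime $\ell$, we represent the nonzero classes of
$\frac1\ell\Z^2/\Z^2$ by
\[
 A_\ell=\bigl\{(a/\ell,\,b/\ell)\bigm| a,b\in\{0,1,\dots,\ell-1\},\
 (a,b)\ne(0,0)\bigr\}.
\]
This set has $\ell^2-1$ elements. From
$\sum_{a=0}^{\ell-1}\min(a,\ell-a)=(\ell^2-1)/4$ and
$\sum_{a=0}^{\ell-1}a(\ell-a)=\ell(\ell^2-1)/6$, we get
\begin{equation}\label{eq:sums}
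 \sum_{(x,y)\in A_\ell}\min(x,1-x)=\frac{\ell^2-1}{4},\qquad
 \sum_{(x,y)\in A_\ell}x(1-x)=\frac{\ell^2-1}{6}.
\end{equation}

\section{Values at torsion points}
The two lemmas of this section are standard. We include their proofs.

\subsection{Elliptic modular forms}
\begin{Lem}[Sturm \cite{St}]\label{lem:sturm}
Let $d\in\Z_{\ge0}$ and $g\in M_{12d}(\Gamma_1)_R$. If $v_\fP(g)$ is finite,
then $v_\fP(g)\le d$.
\end{Lem}
\begin{proof}
Let $e_4=1+240q+\cdots$ be the Eisenstein series of weight $4$ and
$\Delta=q-24q^2+\cdots$ the discriminant. The forms
$e_4^{3(d-j)}\Delta^j\in q^j+q^{j+1}\Z[[q]]$ with $0\le j\le d$ are a basis of
$M_{12d}(\Gamma_1)$. Hence every coefficient of $g$ is a $\Z$-linear
combination of its coefficients at $q^0,\dots,q^d$.
\end{proof}

\subsection{The product over torsion points}\label{subsec:product}
Let $f\in M_k(\Gamma_2)$ and $m\ge0$. The coefficient of $q_1^m$ in $f$,
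\[
 \phi(\tau,z)=\sum_{r,n}a_f(m,r,n)\,\e(rz)\,q^n,
\]
is a Jacobi form of weight $k$ and index $m$ \cite[Theorem 6.1]{EZ}. Thus it
is holomorphic, and for $\gamma=\smat abcd\in\Gamma_1$ and $\lambda,\mu\in\Z$
it satisfies
\begin{align}
 \phi\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)
  &=(c\tau+d)^k\,\e\Bigl(\frac{mcz^2}{c\tau+d}\Bigr)\phi(\tau,z),\label{eq:J1}\\
 \phi(\tau,z+\lambda\tau+\mu)
  &=\e(-m\lambda^2\tau-2m\lambda z)\,\phi(\tau,z).\label{eq:J2}
\end{align}
For $x,y\in\Q$, we put (cf.\ \cite[Theorem 1.3]{EZ})
\[
 \phi_{x,y}(\tau)=\e\bigl(mx(x\tau+y)\bigr)\,\phi(\tau,x\tau+y).
\]
Its expansion is the following sum over the indices with first entry $m$:
\begin{equation}\label{eq:expansion}
 \phi_{x,y}=\e(mxy)\sum_{T=(m,r,n)}a_f(T)\,\e(ry)\,q^{T(x,1)}.
\end{equation}
From $r^2\le4mn$ we have $T(x,1)\ge(\sqrt n-|x|\sqrt m)^2$. So the exponents
are non-negative, and only finitely many $T$ have $T(x,1)$ below a given bound.

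\begin{Lem}\label{lem:norm}
For an odd prime $\ell$, the product
$F=\prod_{(x,y)\in A_\ell}\phi_{x,y}^{\,\ell}$ is a modular form on $\Gamma_1$
of weight $k\ell(\ell^2-1)$.
\end{Lem}
\begin{proof}
By \eqref{eq:J2}, we have
$\phi_{x+\lambda,y+\mu}=\e(m(x\mu-y\lambda))\,\phi_{x,y}$. Therefore, for
$(x,y)\in\frac1\ell\Z^2$, the power $\phi_{x,y}^{\,\ell}$ depends only on
$(x,y)$ modulo $\Z^2$.

Put $(x',y')=(x,y)\gamma$ and $z=x'\tau+y'$. Then
$x\,\gamma\tau+y=z/(c\tau+d)$ and $x+cz=x'(c\tau+d)$, so \eqref{eq:J1} gives
\[
 \phi_{x,y}(\gamma\tau)=(c\tau+d)^k\phi_{x',y'}(\tau).
\]
As $\gamma$ permutes the nonzero classes of $\frac1\ell\Z^2/\Z^2$, the function
$F$ transforms with the stated weight. It is holomorphic at the cusp by
\eqref{eq:expansion}.
\end{proof}

\section{Proof of the main results}
We begin with two lemmas on a form $f\in M_k(\Gamma_2)_{\Op}$ with
$f\not\equiv0\bmod\fp$. Put
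\[
 S=\{T\mid a_f(T)\not\equiv0\bmod\fp\}.
\]
Let $m_0$ be the least first entry of an element of $S$. Let $S_0$ be the set
of elements of $S$ with first entry $m_0$, and $n_0$ the least last entry of an
element of $S_0$. By \eqref{eq:GL2}, the set $S$ is stable under
$\mathrm{GL}_2(\Z)$. In particular,
\begin{equation}\label{eq:shift}
 T\in S_0\quad\Longrightarrow\quad T(X\pm Y,Y)\in S_0 .
\end{equation}

\begin{Lem}\label{lem:support}
We have $m_0+\delta\le n_0$. For $T\in S_0$ and $0\le x\le1$, we have
\[
 T(x,1)\ge n_0+\delta\min(x,1-x)-m_0\,x(1-x).
\]
\end{Lem}
\begin{proof}
For $T\in S$ and any basis $u,u'$ of $\Z^2$, we claim that
\begin{equation}\label{eq:gap}
 |T(u)-T(u')|\ge\delta .
\end{equation}
Otherwise $k$ is odd and $T(u)=T(u')$. The matrix exchanging $u$ and $u'$ then
fixes $T$ and has determinant $-1$, so $a_f(T)=-a_f(T)$ by \eqref{eq:GL2}. This
is an equality in $\C$, so $a_f(T)=0$, which contradicts $T\in S$ even when
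$p=2$.

Choose $(m_0,r,n_0)\in S$. Then $(n_0,r,m_0)\in S$, so $n_0\ge m_0$, and
\eqref{eq:gap} improves this to $n_0\ge m_0+\delta$.

Now let $T\in S_0$. The numbers $T(0,1)$ and $T(1,1)$ are the last entries of
$T$ and $T(X+Y,Y)$. Both are at least $n_0$ by \eqref{eq:shift}, and one is at
least $n_0+\delta$ by \eqref{eq:gap}. It remains to use the identity
\[
 T(x,1)=(1-x)\,T(0,1)+x\,T(1,1)-m_0\,x(1-x).\qedhere
\]
\end{proof}

The Laurent polynomial $P(t)=\sum_ra_f(m_0,r,n_0)\,t^r$ is nonzero modulo
$\fp$, so its reduction has finitely many roots in
$\overline{\mathbb F}_p^{\times}$. We fix a prime
\[
 \ell>\max(p,2m_0)
\]
which is not the order of any of these roots. Let $R$ be the valuation ring of
a prime of $K(\e(1/\ell^2))$ above $\fp$, and $\fP$ its maximal ideal. We apply
subsection \ref{subsec:product} with $m=m_0$. For $(x,y)\in A_\ell$, the series
\eqref{eq:expansion} lies in $R[[q^{1/\ell^2}]]$, and its terms that are
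nonzero modulo $\fP$ are those with $T\in S_0$. The next lemma says that these
terms do not all cancel.

\begin{Lem}\label{lem:nonzero}
For every $(x,y)\in A_\ell$, we have $\phi_{x,y}\not\equiv0\bmod\fP$.
\end{Lem}
\begin{proof}
Suppose $x=0$. The coefficient of $q^{n_0}$ is $P(\e(y))$. Since $y\ne0$ and
$\ell\ne p$, the reduction of $\e(y)$ has order $\ell$. Hence
$P(\e(y))\notin\fP$ by the choice of $\ell$.

Suppose $x\ne0$. It suffices to show that only one $T\in S_0$ minimizes
$T(x,1)$. If $T=(m_0,r,n)$ does so, then \eqref{eq:shift} gives
\[
 0\le T(x\pm1,1)-T(x,1)=m_0\pm(2m_0x+r),
\]
that is, $|2m_0x+r|\le m_0$. If $(m_0,r',n')$ is also a minimizer, it follows
that $|r-r'|\le2m_0<\ell$. But $(r-r')x=n'-n$ is an integer, and $x$ has exact
denominator $\ell$. Hence $r=r'$ and $n=n'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $f$ satisfies the hypothesis and $f\not\equiv0\bmod\fp^\nu$. We
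divide $f$ by one of its coefficients of least valuation. This valuation is
less than $\nu$, so now $f\not\equiv0\bmod\fp$, while
$a_f(m,r,n)\equiv0\bmod\fp$ for $m,n\le b_k$. We use the notation above for
this $f$.

Let $F$ be the product in Lemma \ref{lem:norm}. Its weight $k\ell(\ell^2-1)$ is
divisible by $12$, and $v_\fP(F)$ is finite by Lemma \ref{lem:nonzero}. We bound
$v_\fP(F)$ from above by Lemma \ref{lem:sturm}, and from below by
\eqref{eq:expansion}, Lemma \ref{lem:support} and \eqref{eq:sums}:
\begin{align*}
 \frac{k\ell(\ell^2-1)}{12}\ \ge\ v_\fP(F)
 &\ge\ell\sum_{(x,y)\in A_\ell}\bigl(n_0+\delta\min(x,1-x)-m_0\,x(1-x)\bigr)\\
 &=\ell(\ell^2-1)\Bigl(n_0+\frac\delta4-\frac{m_0}6\Bigr).
\end{align*}
Since $m_0\le n_0-\delta$, we obtain
\[
 k\ \ge\ 12n_0+3\delta-2m_0\ \ge\ 10n_0+5\delta .
\]
Thus $m_0\le n_0\le b_k$. But $a_f(m_0,r,n_0)\not\equiv0\bmod\fp$ for some $r$,
which is a contradiction.\qed

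\subsection{Proof of Corollary \ref{cor:level}}
We take a norm, as in \cite{St,CCK,KT}. We use the following standard fact (see
\cite{Sh} and \cite[Chapter V]{FC}): if a Siegel modular form $f$ on a
congruence subgroup has coefficients in a number field, then for each
$\gamma\in\Gamma_2$ the coefficients of $f|_k\gamma$ lie in a number field and
have bounded denominators.

After scaling as before, it suffices to show that a form
$f\not\equiv0\bmod\fp$ has a unit coefficient with $m,n\le b_{ki}$. Let
$\gamma_1=1,\gamma_2,\dots,\gamma_i$ represent $\Gamma\backslash\Gamma_2$.
Enlarge $K$ to contain the coefficients of all $f|_k\gamma_j$, and replace $\fp$
by a prime above it. Choose constants $c_1=1,c_2,\dots,c_i$ so that each
$c_jf|_k\gamma_j$ is $\fp$-integral and nonzero modulo $\fp$. Their product $g$
lies in $M_{ki}(\Gamma_2)_{\Op}$. It is nonzero modulo $\fp$, because
$(\Op/\fp)[q_{12}^{\pm1/N}][[q_1^{1/N},q_2^{1/N}]]$ is a domain.

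By Theorem \ref{thm:main}, $a_g(T)$ is a unit for some $T=(m,r,n)$ with
$m,n\le b_{ki}$. Then $T=T_1+\dots+T_i$, where all $T_j$ are positive
semi-definite and $a_f(T_1)$ is a unit. The first and last entries of $T_1$ are
at most $b_{ki}$.\qed

\subsection{Proof of the sharpness}
We prove Theorem \ref{thm:sharp} with the examples of \cite{CCK,KT}. By Igusa
\cite{Ig1,Ig2}, there are nonzero forms $X_w\in M_w(\Gamma_2)_\Z$ for
$w=4,6,10,12,35$, the last three being cusp forms, and $M_k(\Gamma_2)=0$ for
$k=2,37$ and for odd $k<35$.

For even $k\ne2$, put $b=b_k$ and let $g_k$ be
\[
 X_{10}^{b},\quad X_{12}X_{10}^{b-1},\quad X_4X_{10}^{b},\quad
 X_6X_{10}^{b},\quad X_4^2X_{10}^{b}
\]
according as $k\equiv0,2,4,6,8\bmod10$. It has $b$ cuspidal factors, so every
index occurring in it has $m,n\ge b_k$.

An index $(m,r,n)$ with $m\le1$ is fixed by $(X,Y)\mapsto(-X-rY,Y)$, and one
with $m=n$ is fixed by $(X,Y)\mapsto(Y,X)$. By \eqref{eq:GL2}, every index
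occurring in $X_{35}$ therefore has $m,n\ge2$ and $m\ne n$, and so
$\max(m,n)\ge3$. For odd $k\ge35$ with $k\ne37$, put $g_k=X_{35}\,g_{k-35}$.
Every index occurring in it has $\max(m,n)\ge3+b_{k-35}=b_k$.

In both cases, we obtain $f$ by dividing $g_k$ by the greatest common divisor
of its coefficients.\qed

\begin{thebibliography}{99}
\bibitem{Ao} H.~Aoki, \emph{Estimating Siegel modular forms of genus 2 using
Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem{CCK} D.~Choi, Y.~Choie and T.~Kikuta, \emph{Sturm type theorem for
Siegel modular forms of genus 2 modulo $p$}, Acta Arith. \textbf{158} (2013),
129--139.

\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms},
Progr. Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{GSZ} V.~Gritsenko, N.-P.~Skoruppa and D.~Zagier, \emph{Theta blocks},
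J. Eur. Math. Soc. \textbf{28} (2026), 113--169.

\bibitem{GW} V.~Gritsenko and H.~Wang, \emph{Graded rings of integral Jacobi
forms}, J. Number Theory \textbf{214} (2020), 382--398; arXiv:1810.09392.

\bibitem{Ig1} J.~Igusa, \emph{On Siegel modular forms of genus two, I, II},
Amer. J. Math. \textbf{84} (1962), 175--200; \textbf{86} (1964), 392--412.

\bibitem{Ig2} J.~Igusa, \emph{On the ring of modular forms of degree two over
$\Z$}, Amer. J. Math. \textbf{101} (1979), 149--183.

\bibitem{KT} T.~Kikuta and S.~Takemori, \emph{Sturm bounds for Siegel modular
forms of degree 2 and odd weights}, arXiv:1508.01610.

\bibitem{LW} J.~Li and H.~Wang, \emph{On the vanishing order of Jacobi forms at
infinity}, arXiv:2506.16083.

\bibitem{PY} C.~Poor and D.~S.~Yuen, \emph{Paramodular cusp forms}, Math. Comp.
\textbf{84} (2015), 1401--1438.

\bibitem{RR} O.~K.~Richter and M.~Westerholt-Raum, \emph{Sturm bounds for
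Siegel modular forms}, Res. Number Theory \textbf{1} (2015), Art.~5;
arXiv:1501.07733.

\bibitem{Sh} G.~Shimura, \emph{On the Fourier coefficients of modular forms of
several variables}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1975),
261--268.

\bibitem{St} J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes
in Math. \textbf{1240}, Springer, 1987, 275--280.
\end{thebibliography}
\end{document}
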